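# The exponential-depth hierarchy of affine tree transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn and Vanoni proved that affine λ-transducers of almost !-depth 1, preceded by an MSO relabeling, compute exactly the compositions of two MSO transductions with sharing. We characterize every level of the !-depth and almost !-depth hierarchies and prove that all levels are distinct. In particular, we prove their conjecture about !-depth 1, and its analogue for !-depth 2. We also answer their question about higher levels: a transducer of almost !-depth 2 computes a function that is not a composition of any number of MSO transductions with sharing.

## 1. Previous and new results

Affine types are given by $A ::= o \mid A\multimap A \mid {!A}$.

- A type has *depth* $k$ if `!` is nested at most $k$ deep. Types of depth 0 are *purely affine*.
- A type has *almost depth* $0$ if every `!` is applied to $o$. It has *almost depth* $k+1$ if every `!` is applied to a type of almost depth $k$.

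A *λ-transducer* with memory type $A$ consists of a closed term $t_a:A^{\mathrm{rk}(a)}\multimap A$ for each input letter $a$, and a closed term $u:A\multimap o$. Output letters are constants $c:o^{\mathrm{rk}(c)}\multimap o$. On input $\tau$, the transducer returns the normal form of $u\,\hat\tau$, where $\hat\tau$ is $\tau$ with each $a$ replaced by $t_a$.

We use the following classes of total tree-to-tree functions. Composition is read from right to left.

- $\mathsf{Rel}$, $\mathsf{MSOT}$ and $\mathsf{MSOTS}$ are the MSO relabelings, the MSO transductions, and the MSO transductions with sharing.
- $\mathsf{MSOTS}^*=\bigcup_m\mathsf{MSOTS}^m$. This is also the composition closure of total deterministic macro tree transducers [EIM].
- $\mathsf D_k$ (respectively $\mathsf{AD}_k$) consists of an MSO relabeling followed by a λ-transducer whose memory type has depth $k$ (respectively almost depth $k$). Clearly $\mathsf D_k\subseteq\mathsf{AD}_k\subseteq\mathsf D_{k+1}$.
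- $\mathsf H_k$ is computed by *simply typed* λ-transducers, defined as above with $\to$ in place of $\multimap$, whose memory type has order at most $k$. Here $\mathrm{ord}(o)=0$ and $\mathrm{ord}(\sigma\to\sigma')=\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\sigma'))$.

### What was known

Nguyễn and Vanoni [NV, Theorems 1.5 and 1.7] proved
$$\mathsf D_0=\mathsf{MSOT},\qquad \mathsf{AD}_0=\mathsf{MSOTS},\qquad \mathsf{AD}_1=\mathsf{MSOTS}^2. \tag{1}$$
The first two equalities are affine versions of results of Gallot, Lemay and Salvati [GLS], the second of which was announced earlier by Kanazawa. In their conclusion, Nguyễn and Vanoni conjecture that $\mathsf D_1=\mathsf{MSOT}\circ\mathsf{MSOTS}$. They also observe that $\mathsf{MSOTS}^{k+1}\subseteq\mathsf{AD}_k$, and leave equality open for $k\ge2$.

I know of no later work that settles either question. Dartois, Nguyễn and Peyrat [DNP] study a different extension, by additive connectives.

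The class $\mathsf{MSOTS}^*$ corresponds to *safe* higher-order transducers, and safety is known to be a real restriction in two neighbouring settings. Parys [P] proved this for infinite trees generated by recursion schemes of order 2. Uezato [U] proved it for nondeterministic word grammars of order at most 7. We use neither result.

### What is new

**Theorem 1.** For every $k\ge0$,
$$\mathsf{AD}_k=\mathsf H_k\circ\mathsf{MSOTS}\qquad\text{and}\qquad \mathsf D_{k+1}=\mathsf{MSOT}\circ\mathsf{AD}_k .$$
Moreover, $\mathsf D_k\subsetneq\mathsf{AD}_k\subsetneq\mathsf D_{k+1}$.

Together with (1), this proves the conjecture and determines the next level as well.

**Corollary 2.** $\mathsf D_1=\mathsf{MSOT}\circ\mathsf{MSOTS}$ and $\mathsf D_2=\mathsf{MSOT}\circ\mathsf{MSOTS}^2$.

No higher level can be described by such compositions.

**Theorem 3.** There is a function in $\mathsf H_2\setminus\mathsf{MSOTS}^*$. It is computed by a λ-transducer of almost depth 2, without relabeling. Consequently:

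- $\mathsf{AD}_k=\mathsf{MSOTS}^{k+1}$ if and only if $k\le1$;
- $\mathsf D_k=\mathsf{MSOT}\circ\mathsf{MSOTS}^k$ if and only if $k\le2$.

| Level | Functions computed | Source |
|---|---|---|
| $\mathsf D_0$ | $\mathsf{MSOT}$ | [GLS, NV] |
| $\mathsf{AD}_0$ | $\mathsf{MSOTS}$ | [GLS, NV] |
| $\mathsf D_1$ | $\mathsf{MSOT}\circ\mathsf{MSOTS}$ | new; conjectured in [NV] |
| $\mathsf{AD}_1$ | $\mathsf{MSOTS}^2$ | [NV] |
| $\mathsf D_2$ | $\mathsf{MSOT}\circ\mathsf{MSOTS}^2$ | new |
| $\mathsf{AD}_k$, $k\ge2$ | $\mathsf H_k\circ\mathsf{MSOTS}$, not contained in $\mathsf{MSOTS}^*$ | new |
| $\mathsf D_{k+1}$, $k\ge2$ | $\mathsf{MSOT}\circ\mathsf H_k\circ\mathsf{MSOTS}$ | new |

Sections 3–6 prove Theorem 1, and Section 7 proves Theorem 3.

## 2. Conventions and quoted results

Trees are finite and ranked. We fix a nullary letter $e$ in each output alphabet.

**Affine terms.** As in [NV], terms are
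$$t::=c\mid x\mid\lambda x.t\mid t\,t\mid{!t}\mid \mathsf{let}\ {!x}=t\ \mathsf{in}\ t .$$
They are typed in dual intuitionistic linear logic with weakening.

- Variables bound by λ are *affine*: they occur at most once.
- In $\mathsf{let}\ {!y}=w\ \mathsf{in}\ r$ we have $w:{!B}$, and $y:B$ is *unrestricted*.
- A *box* $!t:{!A}$, where $t:A$, has only unrestricted free variables.

We allow weakening anywhere. This adds no power, since $t$ can be replaced by $(\lambda z.z)\,t$. We write $\lambda{!x}.t$ for $\lambda z.\,\mathsf{let}\ {!x}=z\ \mathsf{in}\ t$. A term is *purely affine* if `!` occurs neither in it nor in the types of its subterms.

In the *set semantics* $[\![\cdot]\!]$, the type $o$ denotes the set of output trees, arrows denote function spaces, `!` is ignored, and $\mathsf{let}$ is ordinary binding. This semantics is invariant under reduction. Hence a closed term of type $o$, affine or simply typed, denotes its normal form.

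**Lists of types.** A finite list of simple types stands for their product. We write $\vec\alpha\to\vec\sigma$ for the list $(\alpha_1\to\dots\to\alpha_m\to\sigma_j)_j$. Abstraction and application of lists of terms are componentwise, and commas denote concatenation.

**Term graphs.** A *term graph* is a finite rooted graph in which a vertex with a label of rank $m$ has a sequence of $m$ successors, possibly with repetitions. An acyclic term graph unfolds to a tree.

A map $G$ from trees to term graphs is *MSO-definable* if:

- the vertices of $G(\tau)$ are pairs $(\nu,i)$, where $\nu$ is a node of $\tau$, called the *origin*, and $i$ belongs to a fixed finite set of *copy indices*;
- the vertices, root, labels and successor relations are defined by fixed MSO formulas on $\tau$.

$\mathsf{MSOT}$ consists of such maps whose values are trees. $\mathsf{MSOTS}$ consists of the maps $\mathrm{unfold}\circ G$ where the values of $G$ are acyclic. When we specify a map only on an MSO-definable set of inputs, it returns a fixed tree elsewhere.

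Besides (1), we use the following known facts.

- **(F1)** If λ-transducers with memory types $A$ and $B$ compute $f$ and $g$, then one with memory type $A\{o:=B\}$ computes $g\circ f$ [NV, Proposition 1.8].
- **(F2)** $\mathsf{MSOT}$ is closed under composition. If $G$ is MSO-definable, MSO properties of $G(\tau)$ translate to MSO properties of $\tau$ [CE].
- **(F3)** For a fixed quantifier rank there are finitely many MSO types of trees and of contexts, with a fixed number of marked nodes. These types are MSO-definable and compatible with plugging. In particular, cut a tree into a context and a subtree. The truth of a formula at a tuple of nodes depends only on the types of the two parts, each marked with the nodes of the tuple that it contains (see [CE]).
- **(F4)** $\mathsf{Rel}\circ\mathsf{MSOTS}=\mathsf{MSOTS}$ [EIM, Theorem 18].
- **(F5)** If $f\in\mathsf{MSOTS}^*$ and $|f(\tau)|=O(|\tau|)$, then $f\in\mathsf{MSOT}$ [EIM].

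For (F4) and (F5) in this notation, see [N, §3.3].

We also use *Bekić's principle*: the least solution of a finite system of continuous equations can be found by solving any subsystem first, with the remaining unknowns as parameters.

## 3. Typed term graphs

A *typed alphabet of order $k$* is a finite ranked alphabet in which a letter of rank $m$ is a closed simply typed term
$$F:\sigma_1\to\dots\to\sigma_m\to\sigma,$$
where $\sigma_1,\dots,\sigma_m,\sigma$ all have order at most $k$. Types inside $F$ are unrestricted.

A vertex labelled $F$ has type $\sigma$. A term graph is *well typed* if the $j$-th successor of each such vertex has type $\sigma_j$, and the root has type $o$. If the graph is also acyclic, it unfolds to a closed term of type $o$, whose normal form is its *value*.

Let $\mathsf S_k$ be the class of functions $\tau\mapsto\text{value of }G(\tau)$, where $G$ is an MSO-definable map to acyclic well-typed graphs over a typed alphabet of order $k$.

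**Lemma 4.**

(a) $\mathsf S_k=\mathsf H_k\circ\mathsf{MSOTS}$.

(b) If the letters of a typed alphabet are purely affine terms, reading $\multimap$ as $\to$, then some MSOT sends every well-typed tree over it to its value.

*Proof.* For $\supseteq$ in (a), label the graph of the MSOTS by the transition terms, and add a new root labelled by the output term.

For the rest we merge types, as in [NV, Appendix B]. Let $\sigma_i=\vec\alpha_i\to o$, for $1\le i\le p$, be $o$ and the argument and result types of the letters. Put $\sigma=\vec\alpha_1\to\dots\to\vec\alpha_p\to o$. Its order is the maximum of the orders of the $\sigma_i$.

Every type contains a closed *dummy* term $\lambda\vec x.e$. Let $\vec d_j$ be dummies of types $\vec\alpha_j$, and define
$$\mathrm{in}_i=\lambda z\,\vec x_1\cdots\vec x_p.\ z\,\vec x_i,\qquad
\mathrm{out}_i=\lambda y\,\vec x_i.\ y\,\vec d_1\cdots\vec d_{i-1}\,\vec x_i\,\vec d_{i+1}\cdots\vec d_p .$$
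These terms are purely affine, and $\mathrm{out}_i(\mathrm{in}_i\,M)=_{\beta\eta}M$.

Give a letter $F:\sigma_{i_1}\to\dots\to\sigma_{i_m}\to\sigma_i$ the transition term
$$\lambda z_1\cdots z_m.\ \mathrm{in}_i\big(F\,(\mathrm{out}_{i_1}z_1)\cdots(\mathrm{out}_{i_m}z_m)\big).$$
As output term take the $\mathrm{out}_i$ with $\sigma_i=o$. This transducer has memory type $\sigma$ and sends each well-typed tree to its value, which proves (a). In case (b) it is purely affine, so (1) applies. ∎

The next lemma uses the technique of specializing a term to its values in a finite model, familiar from reflection theorems for recursion schemes [SW].

**Lemma 5.** $\mathsf{Rel}\circ\mathsf S_k\subseteq\mathsf S_k$.

*Proof.* Fix a relabeling. Let $Q$ and $R$ be the finite sets of MSO types of trees and of contexts, for a sufficiently large quantifier rank. Let $q(\theta)\in Q$ be the type of $\theta$. By (F3), the relabeling is a member $\mathrm{rel}_{\gamma_0}$ of a family $(\mathrm{rel}_\gamma)_{\gamma\in R}$ satisfying
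$$\mathrm{rel}_\gamma(c(\theta_1,\dots,\theta_r))=c'(\mathrm{rel}_{\gamma_1}(\theta_1),\dots,\mathrm{rel}_{\gamma_r}(\theta_r)).$$
Here $c',\gamma_1,\dots,\gamma_r$ depend only on $c$, $\gamma$ and $q(\theta_1),\dots,q(\theta_r)$.

Interpret simple types by finite sets $Q_\sigma$, with $Q_o=Q$ and full function spaces. Write $q_\eta(M)$ for the value of $M$ under a valuation $\eta$. Define lists of types by
$$o^\sharp=(o)_{\gamma\in R},\qquad(\sigma\to\sigma')^\sharp=(\sigma^\sharp\to\sigma'^\sharp)_{d\in Q_\sigma}.$$
Every entry of $\sigma^\sharp$ has the same order as $\sigma$. For $M:\sigma$, define a list of terms $M^\eta:\sigma^\sharp$ by
$$x^\eta=\vec x,\qquad(\lambda x.M)^\eta=(\lambda\vec x.\,M^{\eta[x:=d]})_d,\qquad(MN)^\eta=(M^\eta)_{q_\eta(N)}\,N^\eta .$$
For a constant $c$, the component of $c^\eta$ with index $(q_1,\dots,q_r,\gamma)$ is $\lambda\vec x_1\cdots\vec x_r.\ c'\,x_{1,\gamma_1}\cdots x_{r,\gamma_r}$.

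Induction on $M$ gives
$$(M[x:=N])^\eta=M^{\eta[x:=q_\eta(N)]}[\vec x:=N^\eta].$$
Since $q_\eta$ is β-invariant, the translation preserves β-equality. By induction, a tree $\theta$ is translated to a list β-equal to $(\mathrm{rel}_\gamma(\theta))_\gamma$. So if a closed term has normal form $\theta$, component $\gamma_0$ of its translation has normal form $\mathrm{rel}_{\gamma_0}(\theta)$.

Now let $G$ define a function in $\mathsf S_k$. For a vertex $v$ of $G(\tau)$, let $q(v)$ be the finite value of the unfolding at $v$. By acyclicity this is the unique locally consistent labelling, so it is MSO-definable.

Suppose $v$ has type $\sigma$, label $F$ and successors $v_1,\dots,v_m$. Replace it by one copy for each entry of $\sigma^\sharp$. Label these copies by the components of
$$\lambda\vec x_1\cdots\vec x_m.\ (F\,x_1\cdots x_m)^{[x_i:=q(v_i)]_i},$$
and give each of them all copies of $v_1,\dots,v_m$ as successors, in order. Take copy $\gamma_0$ of the old root as root. The new graph is MSO-definable, acyclic and of order $k$, and it has the required value. ∎

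**Proposition 6.** Every function in $\mathsf H_k$ is computed by a λ-transducer of almost depth $k$. Moreover,
$$\mathsf S_k\subseteq\mathsf{AD}_k\qquad\text{and}\qquad\mathsf{MSOT}\circ\mathsf S_k\subseteq\mathsf D_{k+1}.$$

*Proof.* We use Girard's translation, which preserves the set semantics:
$$o^*=o,\qquad(\sigma\to\sigma')^*={!\sigma^*}\multimap\sigma'^*,$$
$$x^*=x,\quad(\lambda x.M)^*=\lambda{!x}.M^*,\quad(MN)^*=M^*\,{!N^*},\quad c^*=\lambda{!x_1}\cdots\lambda{!x_r}.\,c\,x_1\cdots x_r .$$
By induction on $\sigma$, the type $!\sigma^*$ has almost depth $\mathrm{ord}(\sigma)$.

A simply typed transducer with memory type $\sigma$ is equivalent to the affine one with memory type $B={!\sigma^*}$, output term $u^*$, and transition terms $\lambda{!x_1}\cdots\lambda{!x_r}.\,{!(t_a\,x_1\cdots x_r)^*}$. This proves the first claim.

Let $f\in\mathsf S_k$. By Lemma 4, (1) and (F1), $f$ is a relabeling followed by a transducer with memory type $A\{o:=B\}$. Here $A$ has almost depth 0, and $B={!\sigma^*}$ has almost depth $k$. Obtain $A'$ from $A$ by replacing every $!o$, and every remaining $o$, by $B$. Then $A'$ has almost depth $k$.

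There are closed terms in both directions between $A\{o:=B\}$ and $A'$ that denote the identity. We build them by induction on $A$.

- For $o$, take identities.
- For $!o$, take $\lambda{!x}.x:{!!\sigma^*}\multimap{!\sigma^*}$ and $\lambda{!x}.{!!x}:{!\sigma^*}\multimap{!!\sigma^*}$.
- For an arrow, precompose and postcompose with the terms already built.

Inserting these terms changes the memory type to $A'$ without changing the function. Hence $f\in\mathsf{AD}_k$.

Finally, by (1), an MSOT is a relabeling followed by a purely affine transducer. Lemma 5 absorbs the relabeling into $\mathsf S_k$. Now apply (F1): substituting a purely affine type for $o$ in a type of almost depth $k$ gives a type of depth $k+1$. ∎

## 4. Eliminating recursion

The converse translation will produce recursive equations. Here we show that recursion can be removed without raising the order. We treat two signatures at once.

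- **Signature I** has the base type $o$, and the output letters as constants. Its *result type* is $o$.
- **Signature II** has a base type $\iota_C$ for every purely affine type $C$. For every $m$ and every closed purely affine term $K:C_1\multimap\dots\multimap C_m\multimap C$, it has a constant
$$\ulcorner K\urcorner:\iota_{C_1}\to\dots\to\iota_{C_m}\to\iota_C .$$
Its result type is $\iota_o$.

All base types have order 0. Thus $\iota_C$ is a type of *codes* for purely affine terms, and it has order 0 however complicated $C$ is.

A *recursive term* is a simply typed term that may also use simultaneous least fixed points and constants $\Omega_\sigma$ denoting $\bot$. We interpret recursive terms in two models.

- In $\mathcal D$, the type $o$ is the flat domain of finite output trees with a least element $\bot$. Output letters are strict in every argument, and arrows denote continuous functions.
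- In the finite model $\mathcal F$, the type $o$ is $\{0<1\}$. Each output letter is the conjunction of its arguments, and arrows denote monotone functions.

In both models, $\iota_C$ is interpreted as the simple type $C$, and $\ulcorner K\urcorner$ as $K$.

The model $\mathcal F$ is the usual one from strictness analysis [BHA]. Relate $d\in\mathcal D_o$ to $b\in\mathcal F_o$ when $d\neq\bot\Leftrightarrow b=1$. Relate two functions when they send related arguments to related results. At every type, this relation contains $(\bot,\bot)$ and is closed under suprema of increasing chains. Hence related maps have related least fixed points. By induction on terms, the two meanings of any closed recursive term are related.

A *recursive graph of order $k$* is a well-typed graph as in Section 3, with three changes: labels are closed recursive terms, cycles are allowed, and the root has the result type. It represents the equations
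$$X_v=F_v\,X_{v_1}\cdots X_{v_m}.$$
Its *value* is the root component of their least solution in $\mathcal D$.

**Lemma 7.** Let $G$ be an MSO-definable map to recursive graphs of order $k$, over a finite set of labels. Suppose that the value of $G(\tau)$ is a tree $f(\tau)\ne\bot$ for every $\tau$. Then $f\in\mathsf S_k$ in signature I, and $f\in\mathsf{MSOT}\circ\mathsf S_k$ in signature II.

*Proof.*

*Step 1: fixed points inside labels.* Finitely many fixed points occur in the labels. Let $h$ bound the heights of the finite posets in which they are taken in $\mathcal F$. Replace each fixed point by its $h$-th iterate, starting from $\Omega$. Each label $F$ becomes a term $F'$ without fixed points such that
$$\mathcal F[\![F']\!]=\mathcal F[\![F]\!],\qquad\mathcal D[\![F']\!]\le\mathcal D[\![F]\!].$$

*Step 2: cycles.* A *certificate* for $\tau$ is an acyclic term graph with the following properties.

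- Its vertices are pairs $(v,d)$, where $v$ is a vertex of $G(\tau)$ and $d$ is an element of $\mathcal F$ of the type of $v$. Its root is $(\mathrm{root},1)$.
- A vertex $(v,\bot)$ is a leaf labelled $\Omega$.
- Any other vertex $(v,d)$ is labelled $F_v'$. It has successors $(v_1,d_1),\dots,(v_m,d_m)$, where the $v_j$ are the successors of $v$ and $\mathcal F[\![F_v]\!](d_1,\dots,d_m)=d$.

A certificate exists. Let $x^0=\bot,x^1,x^2,\dots$ be the Kleene iterates of the equations of $G(\tau)$ in $\mathcal F$, and take all pairs $(v,x^i_v)$ as vertices. The least solutions in $\mathcal D$ and $\mathcal F$ are related, so $(\mathrm{root},1)$ is among them. For a vertex $(v,d)$ with $d\ne\bot$, let $i$ be least with $x_v^i=d$, and choose $d_j=x_{v_j}^{i-1}$. The least index at which a pair appears decreases along edges, so the graph is acyclic.

A certificate is described by a bounded amount of information at each node of $\tau$. Being such a description is an MSO property, since acyclicity is. Choose the lexicographically least description, reading the nodes of $\tau$ in preorder. This gives an MSO-definable map from inputs to certificates.

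*Step 3: the value.* By induction along the certificate, the unfolding at $(v,d)$ has value $d$ in $\mathcal F$. In $\mathcal D$, its value is at most the component $X_v$ of the least solution. At the root, the $\mathcal D$-value is therefore different from $\bot$ and at most $f(\tau)$. Since $\mathcal D_o$ is flat, it equals $f(\tau)$.

Replace each $\Omega$ by a dummy term. In signature II, the dummy of type $\iota_C$ is the nullary constant $\ulcorner\lambda\vec x.e\urcorner$. The value can only increase, so it remains $f(\tau)$. In signature I, this proves $f\in\mathsf S_k$.

*Step 4: signature II.* The unfolding is now a closed simply typed term of type $\iota_o$ over a fixed finite set of first-order constants. Its normal form $\theta(\tau)$ is a well-typed tree over these constants. Identifying all base types with $o$ shows that $\tau\mapsto\theta(\tau)$ belongs to $\mathsf S_k$.

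The $\mathcal D$-value of $\theta(\tau)$ is $f(\tau)$. So $f(\tau)$ is obtained from $\theta(\tau)$ by replacing each $\ulcorner K\urcorner$ by $K$ and normalizing. By Lemma 4(b), an MSOT does this. ∎

## 5. From affine terms to equations

The translation into signature I is an affine version of Hasegawa's translation of linear logic through the Int construction [H1, H2]. Its reading as an attribute grammar follows Katsumata [K]. The idea that linear arrows should not count towards the order appears, for model checking, in [CGM].

Signature II adds the ingredient needed for $\mathsf D_{k+1}$. Only boxes are passed between subterms, while the purely affine part of the computation is recorded as a code.

### Types

To each affine type $A$ we associate lists $A^-,A^+,A^\circ$ of simple types, and we put
$$V(A)=A^-\to(A^+,A^\circ).$$
In both signatures,
$$o^-=(\,),\qquad(A\multimap B)^-=(A^+,B^-),\qquad(A\multimap B)^+=(A^-,B^+),$$
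$$(!A)^-=(\,),\qquad(!A)^+=V(A).$$
The remaining clauses depend on the signature:
$$\text{I:}\quad o^+=(o),\ \ A^\circ=(\,);\qquad\qquad\text{II:}\quad o^+=(\,),\ \ A^\circ=(\iota_{|A|}).$$
Here $|A|$ is the purely affine type defined by $|o|=|{!A}|=o$ and $|A\multimap B|=|A|\multimap|B|$.

**Lemma 8.** Suppose that $A$ has almost depth $k$ (in signature I) or depth $k+1$ (in signature II). Then all entries of $A^-$, $A^+$ and $A^\circ$ have order at most $k$.

*Proof.* Each entry is a base type, or an entry of $V(B)$ for some subtype $!B$ of $A$.

Let $k=0$. In signature I we have $B=o$, so $V(B)=(o)$. In signature II the type $B$ is purely affine, so $B^-$ and $B^+$ are empty and $V(B)=(\iota_B)$.

Let $k>0$. By induction, the entries of $B^-,B^+,B^\circ$ have order at most $k-1$. So those of $V(B)$ have order at most $k$. ∎

From now on these lists also denote their interpretations in $\mathcal D$. An element $f\in V(A)$ has components $f^+:A^-\to A^+$ and $f^\circ:A^-\to A^\circ$. In signature I the second component is trivial, and statements about it are to be ignored. In both signatures we identify $V(o)$ with $\mathcal D_o$.

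For $f\in V(A\multimap B)$ and $g\in V(A)$, define $f\bullet g\in V(B)$ as follows. Given $n\in B^-$, take the least solution of
$$(n',p)=f^+(p',n),\qquad p'=g^+(n'), \tag{2}$$
and put
$$(f\bullet g)^+(n)=p,\qquad(f\bullet g)^\circ(n)=f^\circ(p',n)\mathbin{@}g^\circ(n').$$
Here $@$ is the binary constant $\ulcorner\lambda h.\lambda z.\,h\,z\urcorner$, which denotes application.

### Terms

Let $t:A$ be an affine term with a fixed typing and distinct variable names. Let $\rho$ assign an element of $V(B)$ to each free variable $y:B$, affine or not. We define $\langle t\rangle_\rho\in V(A)$ by induction on the nesting of boxes.

The *surface* of $t$ consists of the subterm occurrences that are not strictly inside a box. A *call* is a surface occurrence of a variable that is free in $t$ or let-bound.

Given $n\in A^-$, we form a system $E_t$. It has unknowns $n_s\in B^-$ and $p_s\in B^+$ for each surface occurrence $s:B$. It has an unknown $v_y\in V(B)$ for each variable $y:B$ that is free or bound by a surface $\mathsf{let}$. The equations are $n_t=n$, the equations $v_y=\rho(y)$ for free $y$, and the following.

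| Surface occurrence $s$ | Equations |
|---|---|
| a call of $y$ | $p_s=v_y^+(n_s)$ |
| a constant $c$ | $p_s=c(n_s)$ in signature I; none in signature II |
| $r\,w$ | $n_r=(p_w,n_s)$ and $(n_w,p_s)=p_r$ |
| $\lambda x.r$ | $(p_x,n_r)=n_s$ and $p_s=(n_x,p_r)$ |
| $!r$ | $p_s=\langle r\rangle_{(y\mapsto v_y)}$ |
| $\mathsf{let}\ {!y}=w\ \mathsf{in}\ r$ | $v_y=p_w$, $n_r=n_s$ and $p_s=p_r$ |

In the λ row, $n_x$ and $p_x$ are the unknowns of the unique occurrence of $x$, which lies on the surface by typing. If $x$ does not occur, they are new unknowns and we add the equation $n_x=\bot$. In the box row, the free variables of $r$ are unrestricted, so each has an unknown $v_y$.

Every component of every unknown has exactly one defining equation. Take the least solution and put $\langle t\rangle^+_\rho(n)=p_t$.

In signature II, let $s_1,\dots,s_m$ be the calls, of variables $y_1,\dots,y_m$. The *skeleton* $\mathrm{sk}(t)$ is obtained from $t$ by three replacements:

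1. each call $s_i$ is replaced by a fresh variable $z_i$;
2. each surface box is replaced by $e$;
3. each $\mathsf{let}\ {!y}=w\ \mathsf{in}\ r$ is replaced by $r$.

With every type $B$ replaced by $|B|$, the skeleton is a purely affine term of type $|A|$. Using the same least solution, put
$$\langle t\rangle_\rho^\circ(n)=\ulcorner\lambda z_1\cdots z_m.\,\mathrm{sk}(t)\urcorner\ \ v_{y_1}^\circ(n_{s_1})\ \cdots\ v_{y_m}^\circ(n_{s_m}).$$

The systems are finite. Hence, by induction on box nesting, $\langle t\rangle_\rho$ is defined by a list of recursive terms with parameters $\rho$. In particular it is continuous in $\rho$, as the box row requires.

**Lemma 9.** The following identities hold.

1. $\langle x\rangle_\rho=\rho(x)$.
2. $\langle c\rangle\bullet\theta_1\bullet\dots\bullet\theta_r=c(\theta_1,\dots,\theta_r)$ for trees $\theta_i$, where $\bullet$ associates to the left.
3. $\langle{!r}\rangle^+_\rho=\langle r\rangle_\rho$.
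4. $\langle r\,w\rangle_\rho=\langle r\rangle_\rho\bullet\langle w\rangle_\rho$.
5. $\langle\lambda x.r\rangle_\rho\bullet g=\langle r\rangle_{\rho[x:=g]}$.
6. $\langle\mathsf{let}\ {!y}=w\ \mathsf{in}\ r\rangle_\rho=\langle r\rangle_{\rho[y:=\langle w\rangle^+_\rho]}$.

In 3 and 6 the $+$ component takes no argument, because $(!B)^-$ is empty.

*Proof.* Identities 1–3 are immediate from the definitions.

For 4, the system $E_{rw}$ consists of $E_r$ and $E_w$, with their inputs $n_r,n_w$ supplied by the application row. By Bekić's principle, we may first solve the two subsystems with $n_r,n_w$ as parameters. This gives $p_r=\langle r\rangle_\rho^+(n_r)$ and $p_w=\langle w\rangle_\rho^+(n_w)$. What remains is (2), with $n'=n_w$ and $p'=p_w$. The $\circ$ components agree because $\mathrm{sk}(r\,w)=\mathrm{sk}(r)\,\mathrm{sk}(w)$ and the calls are evaluated in the same solution.

For 5, let $t=\lambda x.r$. Take $E_t$ with input $(p',n)$, and add the equations $(n',p)=p_t$ and $p'=g^+(n')$. Solving $E_t$ first gives the definition of the left-hand side.

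Alternatively, eliminate $n_t,p_t,n',p',p$ by substitution. The λ row and the added equations then become $n_r=n$ and $p_x=g^+(n_x)$. If $x$ occurs, the result is $E_r$ for $\rho[x:=g]$, in which that occurrence is a call. If $x$ does not occur, the result is $E_r$ together with two unknowns on which nothing else depends. On both sides, the $\circ$ component is the value of the skeleton of $r$, with $g^\circ(n_x)$ for $x$ and with the same values for the other calls.

For 6, the subsystem $E_w$ has empty input and does not depend on the rest. Solving it gives $v_y=\langle w\rangle^+_\rho$. What remains is $E_r$ in the stated environment, and the two skeletons coincide. ∎

**Lemma 10.** If $t:o$ is closed, then $\langle t\rangle$ is the normal form of $t$.

*Proof.* Define relations $\Vdash_A$ between $V(A)$ and the set $[\![A]\!]$:

- $f\Vdash_o\theta$ if $f=\theta$;
- $f\Vdash_{A\multimap B}\varphi$ if $g\Vdash_A a$ implies $f\bullet g\Vdash_B\varphi(a)$;
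- $f\Vdash_{!A}a$ if $f^+\Vdash_Aa$.

We claim that $\langle t\rangle_\rho\Vdash[\![t]\!]_\eta$ whenever $\rho(y)\Vdash\eta(y)$ for all free $y$. This follows by induction on $t$. In each of the six cases, the corresponding identity of Lemma 9 reduces the claim to the hypothesis on $\rho$, the definition of $\Vdash$, or the induction hypothesis. For closed $t:o$ we obtain $\langle t\rangle=[\![t]\!]$. ∎

### Proof of the equalities in Theorem 1

Fix a λ-transducer with memory type $A$, and an input $\tau$ with root $\varepsilon$. For each node $\nu$, introduce unknowns $n_\nu:A^-$, $p_\nu:A^+$ and $\ell_\nu:A^\circ$. If $\nu$ has label $a$ and children $\nu1,\dots,\nu r$, impose
$$(n_{\nu1},\dots,n_{\nu r},p_\nu)=\langle t_a\rangle^+(p_{\nu1},\dots,p_{\nu r},n_\nu),$$
$$\ell_\nu=\langle t_a\rangle^\circ(p_{\nu1},\dots,p_{\nu r},n_\nu)\mathbin@\ell_{\nu1}\mathbin@\cdots\mathbin@\ell_{\nu r}.$$
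Add an unknown $\mathit{res}$ of the result type, with the equations
$$\text{I:}\quad(n_\varepsilon,\mathit{res})=\langle u\rangle^+(p_\varepsilon);\qquad\qquad
\text{II:}\quad n_\varepsilon=\langle u\rangle^+(p_\varepsilon),\quad\mathit{res}=\langle u\rangle^\circ(p_\varepsilon)\mathbin@\ell_\varepsilon .$$

Write $\tau_\nu$ for the subtree at $\nu$. By Lemma 9(4),
$$\langle\hat\tau_\nu\rangle=\langle t_a\rangle\bullet\langle\hat\tau_{\nu1}\rangle\bullet\dots\bullet\langle\hat\tau_{\nu r}\rangle .$$
By Bekić's principle, the $r$ nested instances of (2) in this expression can be solved simultaneously. Hence, by induction, solving the equations of $\tau_\nu$ with $n_\nu$ as a parameter gives $(p_\nu,\ell_\nu)=\langle\hat\tau_\nu\rangle(n_\nu)$. The least solution of the whole system therefore has
$$\mathit{res}=\langle u\rangle\bullet\langle\hat\tau\rangle=\langle u\,\hat\tau\rangle .$$
By Lemma 10, this is the output of the transducer.

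Make each component of each unknown a vertex, with $\mathit{res}$ as root. The right-hand sides come from a fixed finite set of recursive terms, and each equation involves only a node and its children. So we obtain an MSO-definable recursive graph. It remains MSO-definable if a relabeling is applied to the input first.

Use signature I if $A$ has almost depth $k$, and signature II if $A$ has depth $k+1$. By Lemma 8 the graph has order $k$. Lemma 7 gives
$$\mathsf{AD}_k\subseteq\mathsf S_k,\qquad\mathsf D_{k+1}\subseteq\mathsf{MSOT}\circ\mathsf S_k .$$
Proposition 6 gives the reverse inclusions, and Lemma 4(a) identifies $\mathsf S_k$ with $\mathsf H_k\circ\mathsf{MSOTS}$. ∎

## 6. Strictness

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

**Lemma 11.** If $f\in\mathsf S_k$, then $f(\tau)$ has height at most $\exp_k(O(|\tau|))$.

*Proof.* This is the classical cut-elimination estimate. Work with η-long terms $\lambda\vec x.E$. Here $E:o$ is either $z\,\vec M$, with $z$ a variable or constant, or a redex $(\lambda\vec y.E')\,\vec M$. The *degree* of the redex is the order of the type of $\lambda\vec y.E'$, which is at least 1. Define heights by
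$$\mathrm{ht}(\lambda\vec x.E)=\mathrm{ht}(E),\qquad\mathrm{ht}(z\,\vec M)=1+\max_i\mathrm{ht}(M_i),$$
$$\mathrm{ht}((\lambda\vec y.E')\,\vec M)=1+\max\big(\mathrm{ht}(E'),\max_i\mathrm{ht}(M_i)\big),$$
with $\max\emptyset=0$. Substituting $\vec M$ for $\vec y$ adds at most $\max_i\mathrm{ht}(M_i)$ to the height. Each redex it creates has as its degree the order of some $y_i$.

Put the labels of the graph in long normal form, and substitute bottom-up along its edges. Paths have length $O(|\tau|)$, so the resulting term has height $O(|\tau|)$ and degrees at most $k$.

Let $j\ge1$. A term of height $h$ with degrees at most $j$ reduces to a term of height at most $2^h$ with degrees below $j$. To see this, treat the immediate subterms by induction, and then contract the root if it is a redex of degree $j$. After $k$ rounds the term is normal. ∎

By the equalities already proved, functions in $\mathsf{AD}_k$ have output height at most $\exp_k(O(n))$ on inputs of size $n$. They therefore have output size at most $\exp_{k+1}(O(n))$. Since MSOTs have linear size increase, functions in $\mathsf D_k$ have output size at most $\exp_k(O(n))$.

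We also have $\mathsf{MSOTS}^{k+1}\subseteq\mathsf{AD}_k$, as observed in [NV]. This follows by induction from (1), Lemma 5 and (F1). Indeed, substituting a type of almost depth 0 for $o$ in a type of almost depth $k$ gives almost depth $k+1$.

Let $g$ send a tree with $n$ nodes to the complete binary tree of height $n$. It is an MSOTS: join the nodes in preorder by double edges, ending in a leaf. Then $g^{k+1}\in\mathsf{AD}_k$ has output size at least $\exp_{k+1}(n)$, so it is not in $\mathsf D_k$.

Follow $g^{k+1}$ by the MSOT that arranges all nodes of a tree in one path. The result is in $\mathsf D_{k+1}$, and its output height is too large for $\mathsf{AD}_k$. This completes the proof of Theorem 1. ∎

## 7. Almost depth 2 leaves the composition hierarchy

Let $\mathbb B$ be the set of trees over a binary letter $a$ and a nullary letter $e$. A *pruning* of a tree in $\mathbb B$ is obtained by replacing some of its subtrees by $e$.

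Let $\mathrm{pr}$ be computed by the following simply typed transducer. Its memory type is $(o\to o)\to o$, and it has an additional binary output letter $\mathit{br}$.
$$t_e=\lambda\kappa.\,\kappa\,e,\qquad u=\lambda f.\,f\,(\lambda x.x),$$
$$t_a=\lambda f.\lambda g.\lambda\kappa.\ \mathit{br}\ (\kappa\,e)\ \big(f\,(\lambda x.\,g\,(\lambda y.\,\kappa\,(a\,x\,y)))\big).$$
This is the standard continuation-passing way to enumerate choices; compare [KS].

We have $\mathrm{pr}\in\mathsf H_2$. By the proof of Proposition 6, it is computed without relabeling by a transducer with memory type $!(!(!o\multimap o)\multimap o)$, which has almost depth 2.

For every function $\kappa$ on trees and every pruning $\theta$ of $\tau$, the tree $\kappa(\theta)$ is a subtree of $[\![\hat\tau]\!](\kappa)$. This is clear for $\theta=e$. For $\theta=a(\theta_1,\theta_2)$, apply the induction hypothesis to the left child and then to the right child. In particular,
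$$\text{every pruning of }\tau\text{ is a subtree of }\mathrm{pr}(\tau). \tag{3}$$

A *string* is a tree over an alphabet whose ranks are at most 1. Call a set of trees *string-generated* if it is contained in the range of a function in $\mathsf{MSOTS}^*$ whose inputs are strings. We show that string-generated sets are closed under taking subtrees, and that $\mathbb B$ is not string-generated.

### 7.1 Closure under subtrees

For a set $X$ of trees, let $X^{\mathrm{mk}}$ consist of all trees of $X$ with one node marked, in all possible ways.

**Proposition 12.** If $X$ is string-generated, then so are $X^{\mathrm{mk}}$ and the set of all subtrees of trees in $X$.

*Proof.* An MSOT extracts the subtree at the mark, so it suffices to treat $X^{\mathrm{mk}}$.

We first note a closure property. If $Y$ is string-generated and $J$ is a finite set of tags, then the set of lists
$$\mathit{cons}_{j_0}(y_0,\mathit{cons}_{j_1}(y_1,\dots\mathit{cons}_{j_p}(y_p,\mathit{nil})\dots)),\qquad y_q\in Y,\ j_q\in J,$$
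is string-generated. Indeed, suppose $Y$ is contained in the range of $g_l\circ\dots\circ g_1$ on strings, with each $g_i\in\mathsf{MSOTS}$. An MSOT cuts a string with tagged separators into a tagged list of strings. Each $g_i$ can then be applied to all entries at once by an MSOTS, obtained by relativizing its formulas to each entry.

We may assume that $X$ is the range of some $f\in\mathsf{MSOTS}^m$ on strings, and we argue by induction on $m$. If $m=0$, then $X^{\mathrm{mk}}$ consists of strings.

Otherwise $X=\mathrm{unfold}(G(Y))$, where $G$ is MSO-definable and, by induction, $Y^{\mathrm{mk}}$ is string-generated. Consider lists with entries $0,\dots,p$, where entry $q$ is a marked tree $(s_q,\nu_q)$ with a tag $(i_q,j_q)$. Require that $v_q=(\nu_q,i_q)$ be a vertex of $G(s_q)$, and that it have a $j_q$-th successor when $q<p$. These requirements are MSO-definable.

Send such a list to the following graph. Take the disjoint union of $G(s_0),\dots,G(s_p)$, and add vertices $w_0,\dots,w_p$. The vertex $w_q$ has the label and successors of $v_q$ in $G(s_q)$, except that for $q<p$ its $j_q$-th successor is $w_{q+1}$. The root is $w_0$, and $w_p$ is marked. This map is MSO-definable and its values are acyclic, so it defines an MSOTS.

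A node of $\mathrm{unfold}(G(s))$ is a path $v_0,\dots,v_p$ from the root of $G(s)$, with successor indices $j_0,\dots,j_{p-1}$. On the corresponding list, with every $s_q$ equal to $s$, our MSOTS returns $\mathrm{unfold}(G(s))$ with that node marked. Hence $X^{\mathrm{mk}}$ is contained in the image of a string-generated set under an MSOTS. ∎

The transduction does not check that the trees $s_q$ are equal. It does not need to, because the definition asks only for containment in a range.

### 7.2 Strings do not generate all binary trees

Call a set $X$ of trees *universal* if $\mathbb B\subseteq\varphi(X)$ for some $\varphi\in\mathsf{MSOT}$.

For an MSOT $\varphi$, an input $\theta$ and a node $x$ of $\theta$, let $O_x$ be the set of nodes of $\varphi(\theta)$ whose origin lies in the subtree $\theta_x$. An output edge *crosses* $O_x$ if exactly one of its ends is in $O_x$.

**Lemma 13.** For every MSOT $\varphi$ there are a constant $L$ and an MSO-definable colouring of input nodes, with finitely many colours, such that:

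(i) at most $L$ edges cross any $O_x$;

(ii) if $x$ and $x'$ have the same colour and $\theta_x=\theta_{x'}$, then $O_x$ and $O_{x'}$ induce isomorphic labelled subgraphs of $\varphi(\theta)$.

*Proof.* Assume that the edge formulas of $\varphi$ include the condition that both ends are output nodes. Take MSO types of a quantifier rank that bounds all formulas of $\varphi$. Colour $x$ by the type of the context above it. Then (ii) follows from (F3).

For (i), classify the crossing edges by four pieces of data: the child index, the copy indices of both ends, which end is in $O_x$, and the type of $\theta_x$ marked with the origin of that end. The number of classes is bounded.

If two edges are in the same class, then by (F3), exchanging their inner ends again gives edges with the same child index. In a tree, the relation "is the $j$-th child of" is a partial injection. So the two edges are equal. ∎

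**Lemma 14.** No set of strings is universal.

*Proof.* Let $\varphi$ have $c$ copy indices, let $\theta$ be a string, and suppose $\varphi(\theta)\in\mathbb B$. Order the output nodes by the position of their origins, breaking ties arbitrarily. Every final segment of this order differs from some $O_x$ by at most $c$ nodes, each of degree at most 3. So every cut of the order is crossed by at most $L+3c$ edges.

On the other hand, every linear order on the complete binary tree of height $2w$ has a cut crossed by at least $w$ edges. This is clear for $w=1$. In the tree of height $2w+2$, one of the four subtrees at depth 2 contains neither the first nor the last node of the order. By induction, some cut is crossed by $w$ edges of this subtree. The path from the first node to the last avoids the subtree and also crosses this cut.

Hence $\varphi$ cannot produce all complete binary trees from strings. ∎

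The next lemma pads the output so as to prevent copying. This idea comes from the bridge theorems of Engelfriet and Maneth [EM].

**Lemma 15.** If $g\in\mathsf{MSOTS}$ and $g(X)$ is universal, then $X$ is universal.

*Proof.* Let $\mathbb B'$ be the set of trees over $a$, $e$ and a unary letter $b$. The equations
$$\delta(e)=e,\qquad\delta(a(e,t))=b(\delta t),\qquad\delta(a(a(t_1,t_2),t_3))=a(\delta t_1,\delta t_2)$$
define an MSOT from $\mathbb B$ onto $\mathbb B'$. By (F2), there is therefore an MSOT $\varphi$ with values in $\mathbb B'$ such that $\varphi(g(X))=\mathbb B'$. Take $L$ and the colouring from Lemma 13. Let $\mathrm{er}:\mathbb B'\to\mathbb B$ be the MSOT that erases the $b$-nodes.

*Spaced trees.* Call nodes labelled $a$ or $e$ *real*. A *link* is a downward path of positive length between two real nodes, with only $b$-nodes in between. Links are edge-disjoint, and every real node except the topmost is the lower end of exactly one link.

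A tree is *spaced* if its links have pairwise different lengths. Every tree in $\mathbb B$ is the image under $\mathrm{er}$ of a spaced tree.

*Heavy nodes.* Call a node $x$ of an input $\theta$ of $\varphi$ *heavy* if $O_x$ contains at least $L+2$ real nodes. This property is MSO-definable, and the parent of a heavy node is heavy.

If $x$ is heavy, at least $L+1$ links have their lower end in $O_x$. By Lemma 13(i), one of them contains no crossing edge, so it lies entirely in $O_x$. We deduce:

> (∗) If $\varphi(\theta)$ is spaced, then no two distinct heavy nodes of $\theta$ have the same colour and equal subtrees.

Indeed, two such nodes $x,x'$ would be incomparable, so $O_x$ and $O_{x'}$ would be disjoint. By Lemma 13(ii), they would contain links of the same length.

*Good inputs.* By (F4), there is an MSO-definable map $G$ such that $G(s)$ unfolds to $g(s)$ with every node annotated by its colour and by whether it is heavy. We may assume that all vertices are reachable from the root.

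Call $s$ *good* if every heavy vertex of $G(s)$ has at most one incoming edge, counted with multiplicity. By (F2), this is an MSO property. A heavy vertex with two incoming edges gives two distinct heavy nodes with equal annotated subtrees. So, by (∗), $s$ is good whenever $\varphi(g(s))$ is spaced.

Let $s$ be good. All predecessors of heavy vertices are heavy, so each heavy vertex is reached by exactly one path from the root. The number $H$ of heavy nodes of $g(s)$ is therefore at most the number of vertices of $G(s)$, which is $O(|s|)$.

Let $r$ be the maximal rank in the output alphabet of $g$, and let $c$ be the number of copy indices of $\varphi$. The tree $g(s)$ has at most $1+rH$ maximal subtrees with a non-heavy root. Each of them contains the origins of at most $L+1$ real nodes. Hence
$$|\mathrm{er}(\varphi(g(s)))|\le cH+(L+1)(1+rH)=O(|s|).$$

*Conclusion.* Good inputs exist, since spaced trees belong to $\varphi(g(X))$. Let $\pi$ be the MSOT that fixes good inputs and sends all other inputs to one fixed good input. Then
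$$\psi=\mathrm{er}\circ\varphi\circ g\circ\pi$$
belongs to $\mathsf{MSOTS}^*$ and has linear size increase. By (F5), it is an MSOT.

Given $t\in\mathbb B$, choose a spaced tree $t'$ with $\mathrm{er}(t')=t$, and choose $s\in X$ with $\varphi(g(s))=t'$. Then $s$ is good, so $\psi(s)=t$. Thus $X$ is universal. ∎

**Proposition 16.** $\mathbb B$ is not string-generated.

*Proof.* Suppose $\mathbb B\subseteq g_m(\cdots g_1(X)\cdots)$, where $X$ is a set of strings and each $g_i\in\mathsf{MSOTS}$. The right-hand side is universal. Applying Lemma 15 $m$ times shows that $X$ is universal, contrary to Lemma 14. ∎

### 7.3 Proof of Theorem 3

Suppose $\mathrm{pr}\in\mathsf{MSOTS}^*$. Precompose it with the MSOTS that sends a string of length $n$ to the complete binary tree of height $n$. The range of the composite is string-generated.

Every tree in $\mathbb B$ is a pruning of a complete binary tree. By (3), it is a subtree of a tree in that range. Proposition 12 then makes $\mathbb B$ string-generated, contrary to Proposition 16.

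So $\mathrm{pr}\notin\mathsf{MSOTS}^*$, while $\mathrm{pr}\in\mathsf{AD}_2\subseteq\mathsf D_3$. Both stated equalities therefore fail from these levels on. At the lower levels they hold by (1) and Corollary 2. ∎

Order 2 is optimal, since $\mathsf H_1\subseteq\mathsf{AD}_1=\mathsf{MSOTS}^2$.

The same function gives a further separation. A *tree-to-tree Hennie machine* [DNP] is a tree-walking transducer that can write finite information on input nodes, and that visits each node a bounded number of times along each output branch. Dartois, Nguyễn and Peyrat prove that every such function is an MSO set interpretation.

**Corollary 17.** Neither tree-to-tree Hennie machines nor tree-to-tree MSO set interpretations are subsumed by compositions of total deterministic macro tree transducers.

*Proof.* A Hennie machine computes $\mathrm{pr}$ as follows. It marks the root and traverses the input depth-first, from left to right. On first reaching an $a$-node it outputs $\mathit{br}$. In the left output branch it marks the node "cut" and skips its descendants. In the right output branch it marks the node "kept" and enters them. When the traversal ends, it outputs the recorded pruning top-down. Each input node is visited a bounded number of times along each output branch. ∎
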